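\documentclass{article}

\usepackage[american]{babel}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BL}{\textbf{BL}}
\newcommand{\Luk}{\textbf{\L}}

\begin{document}

\title{Countermodel Search in H\'ajek's Basic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide provability in H\'ajek's logic \BL{} in polynomial space and in time $(2+n/k)^{2k}n^{O(1)}$, where $n$ is the number of connectives and $k$ is the number of variables of the input formula. This replaces the $2^{O(n)}$ bound of Bova and Montagna by $2^{O(k\log(2+n/k))}n^{O(1)}$. Under the Exponential Time Hypothesis, the order of the new exponent is optimal over the whole range of $k$. For fixed $k$ we obtain time $n^{k+O(1)}$, and under the Strong Exponential Time Hypothesis the coefficient of $k$ is optimal. Under the latter hypothesis we also show that the constant $2$ in the exponent of the first bound cannot be lowered below $5/3$, whereas the best such constant for \L ukasiewicz logic is exactly $1$.
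\end{abstract}

\section{Introduction}

A continuous $t$-norm is a continuous operation that makes $[0,1]$ an ordered commutative monoid with neutral element $1$. It determines a propositional logic in which $\odot$ is read as the $t$-norm, $\rightarrow$ as its residuum and $\bot$ as $0$. The formulas that are tautologies of all these logics are the theorems of H\'ajek's Basic Logic \BL{} \cite{Hajek,CEGT}. The $t$-norm $\max(0,x+y-1)$ gives \L ukasiewicz logic \Luk.

This paper is about the time needed to decide whether a formula with $n$ connectives and $k$ variables is provable in \BL. The problem is \textbf{coNP}-complete \cite{BHMV}. Bova and Montagna \cite{BM} solved it in time $2^{O(n)}$, through a relational hypersequent calculus whose reduction trees have at most $5^n$ leaves. Their method also gives certificates of unprovability of size $O(n)$. Further calculi and solvers have appeared since \cite{Vetterlein,Kulacka,Vidal}, but we know of no improvement of these worst-case bounds.

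A second line of work bounds the size of countermodels. An unprovable formula of \Luk{} with $l$ occurrences of $k$ variables fails in a chain with at most $(l/k)^k+1$ elements \cite{AC}, and this is asymptotically tight \cite{Aguzzoli}. Finite countermodels for \BL{} are given in \cite{AG}. Trying all valuations in such chains takes time $n^{O(k^2)}$ already for \Luk.

We show that the complexity of \BL{} is governed by the quantity $k\log(2+n/k)$. Provability can be decided, in polynomial space, with
\[
O\bigl(\min\{\,(2+n/k)^{2k},\ (n+k+1)^k,\ 14^{n/2}\,\}\bigr)
\]
runs of a polynomial time procedure (Theorem~\ref{upper}). The first bound is subexponential in $n$ whenever $k=o(n)$. The second is $O(n^k)$ for fixed $k$. The third lowers the base from $5$ to less than $3.75$ for all formulas. Unprovability has certificates of $O(k\log(2+n/k))$ bits.

We complement these bounds with lower bounds under the Exponential Time Hypothesis (ETH) and its strong form (SETH). Under ETH, no algorithm has an exponent of smaller order than $k\log(2+n/k)$, for any regular unbounded growth of $k$ as a function of $n$ (Theorem~\ref{eth}). Under SETH, time $n^{(1-\varepsilon)k}$ is impossible for large fixed $k$. For \Luk{} we obtain time $(2+n/k)^{k}n^{O(1)}$, and one might expect the same for \BL. This is false under SETH: the exponent for \BL{} is at least $5k/3$ (Theorem~\ref{seth}). We do not determine the exact constant between $5/3$ and $2$.

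The algorithm builds a countermodel one \L ukasiewicz component at a time. Inside a component, a formula is a difference of two convex functions with small integer slopes, so that one slope per variable and a linear program replace the branching on connectives. The main difficulty is to find out which variables belong to the next component. We show that one more integer and one bit per variable are enough.

Several ingredients come from elsewhere. The convex decomposition is the one used for ReLU networks in tropical geometry \cite{ZNL,CM}, and passing from points to slopes goes back to Toland's duality \cite{Toland}. The reordering of independent steps is in the spirit of partial order reduction \cite{Godefroid}. The lower bounds pack several Boolean variables into one variable, as in \cite{PW}, and use the Farey subdivisions familiar from Schauder hats \cite{CDM}. Lower bounds in terms of the input dimension for general ReLU networks are proved in \cite{FGHS}.

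Section~\ref{prelim} fixes the semantics and the complexity hypotheses. Section~\ref{runs} describes countermodels as sequences of reduction steps. Section~\ref{slopes} shows how to recover a step from its slopes. Section~\ref{decision} gives the decision algorithm, and Section~\ref{lower} proves the lower bounds.

\section{Preliminaries}\label{prelim}

Formulas are built from variables and $\bot$ by $\odot$ and $\rightarrow$. As in \cite{BM}, $n$ counts occurrences of connectives, so a formula is a binary tree with $n+1$ leaves. We assume $k\geq1$. It is convenient to measure falsity instead of truth.

\begin{definition}[the chain $D$]
Let $D=\{0\}\cup(\mathbb N\times(0,1])$. The element $(i,\mu)$ has \emph{level} $i$ and \emph{magnitude} $\mu$. The least element is $0$, and $(i,\mu)<(j,\mu')$ if $i>j$, or if $i=j$ and $\mu<\mu'$. The greatest element $(0,1)$ is written $1$. For $a=(i,\mu)$ and $b=(i,\mu')$ of the same level, put
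\[
a\oplus b=(i,\min(1,\mu+\mu')),\qquad
b\ominus a=\begin{cases}(i,\mu'-\mu)&\text{if }\mu'>\mu,\\ 0&\text{otherwise.}\end{cases}
\]
In all other cases, $a\oplus b=\max(a,b)$, and $b\ominus a$ is $b$ if $b>a$ and $0$ if $b\leq a$.
\end{definition}

The map $(i,\mu)\mapsto i+1-\mu$, $0\mapsto+\infty$ reverses the order and identifies $D$ with the algebra $(\omega)[0,1]$ of \cite{BM}, the ordinal sum of $\omega$ copies of the standard \L ukasiewicz algebra. The operation $\oplus$ is nondecreasing in both arguments, and $b\ominus a$ is nondecreasing in $b$ and nonincreasing in $a$. Moreover,
\begin{equation}\label{lattice}
\begin{split}
\max(a,b)&=a\oplus(b\ominus a),\\
\min(a,b)&=\max\bigl(b\ominus(b\ominus a),\,a\ominus(a\ominus b)\bigr).
\end{split}
\end{equation}

\begin{definition}[term]
\emph{Terms} are built from variables, $0$ and $1$ by $\oplus$ and $\ominus$. The term $t_A$ of a formula $A$ is given by $t_x=x$, $t_\bot=1$, $t_{A\odot B}=t_A\oplus t_B$ and $t_{A\rightarrow B}=t_B\ominus t_A$. A \emph{node} of a term is an occurrence of a subterm. We write $n_x(t)$ for the number of occurrences of $x$ in $t$.
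\end{definition}

Conversely, every term translates into a formula, with $0$ read as $\bot\rightarrow\bot$. We use the following completeness theorem \cite{AM,MPT}; see also \cite[Section~2]{BM}.

\begin{theorem}\label{complete}
A formula $A$ is unprovable in \BL{} if and only if $v(t_A)\neq0$ for some valuation $v$ of the variables in $D$.
\end{theorem}

A \emph{point} $u$ assigns a real number in $[0,1]$ to each variable. Its \emph{support} is the set of variables with a positive value. We identify $[0,1]^X$ with the set of points whose support is contained in $X$. The value $t(u)\in[0,1]$ is computed with $a\oplus b=\min(1,a+b)$ and $b\ominus a=\max(0,b-a)$. Each level of $D$, together with $0$, is a copy of this structure. By the standard completeness of \Luk{} \cite{CDM}, $A$ is unprovable in \Luk{} if and only if $t_A(u)>0$ for some point $u$.

We need two elementary properties of convex functions.

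\begin{fact}\label{convex}
Let $M$ be a convex set and let $\hat u$ be in its relative interior. A nonnegative concave function on $M$ that vanishes at $\hat u$ vanishes on $M$. If a sum of convex functions is affine on $M$, then so is each summand.
\end{fact}

Finally, we use ETH and SETH \cite{IP} in the following forms, which they imply by the sparsification lemma \cite{IPZ}.
\begin{description}
\item[ETH.] Satisfiability of $3$-CNFs with $\ell$ clauses is not decidable in time $2^{o(\ell)}$.
\item[SETH.] For every $\varepsilon>0$ there are $q$ and $\Delta$ such that satisfiability of $q$-CNFs with $N$ variables and at most $\Delta N$ clauses is not decidable in time $O(2^{(1-\varepsilon)N})$.
\end{description}

\section{Reducts and Runs}\label{runs}

In this section we turn a countermodel into a sequence of points, each of which erases part of the term. We then study when such a sequence can be rearranged.

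\begin{definition}[cell, reduct]
Let $t(u)=0$. A \emph{cell} of $u$ in $t$ is an outermost node $b\ominus a$ with $a(u)>0$. A node is \emph{inner} if it lies strictly inside a cell, and \emph{outer} otherwise; in particular, cells are outer. The \emph{reduct} $t/u$ is obtained by replacing every cell with $0$.
\end{definition}

\begin{fact}\label{outer}
If $t(u)=0$, then every outer node vanishes at $u$. Hence all occurrences of $1$ and of the variables in the support of $u$ lie in cells.
\end{fact}

\begin{proof}
Argue downwards from the root. If $a\oplus b$ vanishes, so do $a$ and $b$. If an outer node $b\ominus a$ vanishes and is not a cell, then $b(u)\leq a(u)=0$.
\end{proof}

A \emph{goal} is either the term $0$ or a term $0\ominus t$. Goals vanish at every point. The reduct $(0\ominus t)/u$ is $0$ if $t(u)>0$, and is $0\ominus(t/u)$ otherwise. Put $g_A=0\ominus t_A$. Repeated reducts are read from left to right.

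\begin{lemma}\label{sequence}
A formula $A$ is unprovable in \BL{} if and only if $g_A/u_0/\cdots/u_m=0$ for some points $u_0,\dots,u_m$. Given such points, a countermodel is obtained by setting $v(x)=(i,u_i(x))$ for the least $i$ with $u_i(x)>0$, and $v(x)=0$ if there is no such $i$.
\end{lemma}

\begin{proof}
Let $\pi_i$ send $(i,\mu)$ to $\mu$ and all other elements of $D$ to $0$. It preserves $\oplus$ and $\ominus$ on the set consisting of $0$ and the elements of level at least $i$. Suppose that $v$ maps all leaves of $t$ into this set, and that $u$ agrees with $\pi_i\circ v$ on the variables of $t$. Then $z(u)=\pi_i(v(z))$ for every node $z$, and there are two cases.
\begin{enumerate}
\item[(a)] If $t(u)>0$, then $v(t)\neq0$.
\item[(b)] If $t(u)=0$, then every cell $b\ominus a$ has $a(u)>0$ and $b(u)\leq a(u)$, so that $v(b)\leq v(a)$. Hence $v(t/u)=v(t)$. By Fact~\ref{outer}, every leaf of $t/u$ has value $0$ or level greater than $i$.
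\end{enumerate}
Given $u_0,\dots,u_m$, define $v$ as in the statement, and let $t_0=t_A$ and $t_{i+1}=t_i/u_i$ as long as $t_i(u_i)=0$. By Fact~\ref{outer}, the assumptions above hold for $t_i$, $v$ and $u_i$. Since the goal is reduced to $0$, case (a) eventually occurs. Hence $v(t_A)\neq0$.

Conversely, let $v(t_A)\neq0$ and put $u_i=\pi_i\circ v$. If case (b) always occurred, we would reach a term with value $v(t_A)$ all of whose leaves have value $0$, which is impossible. So case (a) occurs, and the goal is reduced to $0$. We conclude by Theorem~\ref{complete}.
\end{proof}

\begin{example}
For the double negation law $A=((x\rightarrow\bot)\rightarrow\bot)\rightarrow x$, we have $g_A=0\ominus(x\ominus(1\ominus(1\ominus x)))$. The point $u_0(x)=0$ has the single cell $1\ominus(1\ominus x)$, so $g_A/u_0=0\ominus(x\ominus0)$. The point $u_1(x)=1/2$ reduces this goal to $0$. The resulting countermodel is $v(x)=(1,1/2)$.
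\end{example}

The constant $1$ disappears at the first step. In the rest of this section, $g$ is a goal in which $1$ does not occur.

\begin{definition}[run]
Let $g/u_1/\cdots/u_m=0$, let $g_i=g/u_1/\cdots/u_i$, and let $X_i$ be the support of $u_i$. The \emph{counter} of $x\in X_i$ is $n_x(g_{i-1})$, and the \emph{weight} of the sequence is $\sum_i\sum_{x\in X_i}n_x(g_{i-1})$. The sequence is a \emph{run} of $g$ if every $X_i$ is a nonempty set of variables of $g_{i-1}$. A run is \emph{optimal} if its weight is minimum and, subject to this, its length is maximum.
\end{definition}

Every sequence that reduces $g$ to $0$ gives a run of the same weight: reset to $0$ the variables that no longer occur, and delete the points with empty support. By Fact~\ref{outer}, the supports in a run are disjoint. Hence runs have length at most $k$, and an optimal run exists whenever a run does.

We write $u_Y$ for the point that agrees with $u$ on $Y$ and is $0$ elsewhere. We say that $u$ \emph{splits} in $g$ if its support has a partition into nonempty sets $Y$ and $C$ such that $g/u=g/u_Y/u_C$.

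\begin{lemma}\label{swap}
If no variable in the support of $u'$ occurs in a cell of $u$ in $g$, then $g/u/u'=g/u'/u$.
\end{lemma}

\begin{proof}
All nodes in the cells of $u$ vanish at $u'$. Erasing these cells therefore changes no value at $u'$, and the cells of $u'$ have the same positions in $g$ and in $g/u$. These positions are outer for $u$, so the cells of $u'$ vanish at $u$. Erasing them changes no value at $u$ of the remaining nodes. Thus the cells of $u$ in $g/u'$ are those cells of $u$ in $g$ that do not lie in a cell of $u'$. Both orders erase the union of the two families of cells.
\end{proof}

\begin{proposition}\label{optimal}
Let $u_1,\dots,u_m$ be an optimal run of $g$, with $m\geq1$.
\begin{enumerate}
\item[(i)] The sequence $u_2,\dots,u_m$ is an optimal run of $g/u_1$.
\item[(ii)] The point $u_1$ does not split in $g$.
\item[(iii)] If every $x\in X_j$ has counter $n_x(g)$, then moving $u_j$ to the front gives an optimal run of $g$ with the same counters.
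\end{enumerate}
\end{proposition}

\begin{proof}
(i) A better run of $g/u_1$ would give a better run of $g$.

(ii) Suppose that $u=u_1$ splits, and replace it with $u_Y,u_C$. If $u_Y$ erases an occurrence of a variable of $C$, the weight decreases. Otherwise we get a longer run of the same weight. Both contradict optimality.

(iii) None of $u_1,\dots,u_{j-1}$ erases an occurrence of a variable of $X_j$. Applying Lemma~\ref{swap} repeatedly, we get $g/u_j/u_1/\cdots/u_i=g_i/u_j$ for all $i<j$. So the new sequence reduces $g$ to $0$. In it, $u_j$ acts on $g$, and $u_i$ acts on $g_{i-1}/u_j$ for $i<j$. Hence no counter increases. Since the weight was minimum, no counter decreases.
\end{proof}

\section{Slopes and Step Recovery}\label{slopes}

We now show that a step of a run can be recovered in polynomial time from a vector of small integers. This remains true when its support is hidden in a larger set of variables.

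\begin{definition}[convex pair]
For a leaf $z$, let $F^+_z=z$ and $F^-_z=0$. For compound terms, let
\begin{align*}
F^+_{a\oplus b}&=F^+_a+F^+_b, &
F^-_{a\oplus b}&=\max(F^-_a+F^-_b,\ F^+_a+F^+_b-1),\\
F^-_{b\ominus a}&=F^-_b+F^+_a, &
F^+_{b\ominus a}&=\max(F^+_b+F^-_a,\ F^-_b+F^+_a).
\end{align*}
\end{definition}

The next fact follows by induction on $t$.

\begin{fact}\label{pair}
We have $t(u)=F^+_t(u)-F^-_t(u)$ at every point $u$. Each of $F^+_t$ and $F^-_t$ is a maximum of finitely many affine functions, in which the coefficient of each variable $x$ is an integer between $0$ and $n_x(t)$.
\end{fact}

For a term $t$, a finite set $R$ of variables and $w\in\mathbb Z^R$, let $M(t,R,w)$ be the set of points $y\in[0,1]^R$ that minimize $F^+_t(y)-w\cdot y$. It is a nonempty polytope.

\begin{lemma}\label{lp}
A rational point $\hat u(t,R,w)$ in the relative interior of $M(t,R,w)$ can be computed in polynomial time.
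\end{lemma}

\begin{proof}
Introduce two real unknowns for each node, standing for $F^+$ and $F^-$, and write each defining maximum as two inequalities. In a feasible solution the unknowns are at least the true values, and the true values are feasible. So $M(t,R,w)$ is the projection of the optimal face of a linear program of polynomial size. For each inequality that is not tight on the whole face, find an optimal solution where it is strict. The average of these solutions and of one arbitrary optimal solution is in the relative interior of the face. All this takes polynomial time \cite{Schrijver}. Projections map relative interiors onto relative interiors \cite[Theorem~6.6]{Rockafellar}.
\end{proof}

This already settles \L ukasiewicz logic.

\begin{proposition}\label{luk}
Provability of $A$ in \Luk{} is decidable in polynomial space and in time $n^{O(1)}\prod_x(n_x(t_A)+1)\leq(2+n/k)^kn^{O(1)}$.
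\end{proposition}

\begin{proof}
Let $t=t_A$ and let $V$ be its set of variables. Evaluate $t$ at $\hat u(t,V,w)$ for all integer vectors with $0\leq w_x\leq n_x(t)$. If $t(u)>0$ for some $u$, let $w$ be the slope of an affine piece of $F_t^+$ that attains the maximum at $u$. Then $u\in M(t,V,w)$. On this set $F^+_t$ is affine, so $t$ is concave, and $t(\hat u(t,V,w))>0$ by Fact~\ref{convex}. The last inequality follows from $\sum_xn_x(t)\leq n+1$ and the inequality of arithmetic and geometric means.
\end{proof}

For \BL{} we must recover the reduct as well. Fix a goal $g$, a set $R$ and $w\in\mathbb Z^R$, and write $M=M(g,R,w)$ and $\hat u=\hat u(g,R,w)$.

\begin{definition}[sign, closure]
We give signs to the nodes of $g$ from the root downwards. A node is \emph{strong} if it has sign $+$ and is positive at $\hat u$. It is \emph{saturated} if it is a $\oplus$ node with sign $-$ and value $1$ at $\hat u$.
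\begin{enumerate}
\item[(i)] The root has sign $+$.
\item[(ii)] If $b\ominus a$ is strong, then $b$ has sign $+$ and $a$ has sign $-$. Otherwise $b$ has sign $-$ and $a$ has sign $+$.
\item[(iii)] The children of $a\oplus b$ inherit its sign, except that the children of a saturated node have sign $+$.
\end{enumerate}
For $C\subseteq R$, a node is \emph{$C$-pure} if it contains no variable of $R\setminus C$. The \emph{closure} of $x\in R$ is the least set $C\subseteq R$ containing $x$ such that every strong $C$-pure node has a $C$-pure parent.
\end{definition}

The root is never strong, because goals vanish everywhere. The closure is computed in polynomial time by starting from $\{x\}$ and adding the variables that the condition requires. Note that every strong compound node has a strong child.

Let $h_z$ be $F^+_z$ or $F^-_z$, according to the sign of $z$. Let $\delta_z$ be $1$ if $z$ is saturated and $0$ otherwise.

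\begin{lemma}\label{signs}
On $M$, we have $h_z=h_a+h_b-\delta_z$ for every node $z$ with children $a$ and $b$. A node of sign $+$ that vanishes at $\hat u$ vanishes on $M$. A saturated node has value $1$ on $M$.
\end{lemma}

\begin{proof}
The signs are chosen so that $h_z\geq h_a+h_b-\delta_z$ everywhere, with equality at $\hat u$. At the root, $h_g=F^+_g$ is affine on $M$. If $h_z$ is affine on $M$, then $h_z-h_a-h_b+\delta_z$ is concave and nonnegative on $M$. By Fact~\ref{convex} it vanishes on $M$, and $h_a$ and $h_b$ are affine on $M$. By induction, this holds at all nodes. Consequently $z=F^+_z-F^-_z$ is concave on $M$ if its sign is $+$, and convex if its sign is $-$. Now apply Fact~\ref{convex} to $z$ or to $1-z$.
\end{proof}

\begin{definition}[fitting vector]
Let $u$ be a point with support $X$, and let $\Psi=\sum_cF^-_c$, where $c$ ranges over the cells of $u$ in $g$. A vector $w\in\mathbb Z^X$ \emph{fits} $u$ in $g$ if $u$ minimizes $\Psi(y)-w\cdot y$ over $[0,1]^X$.
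\end{definition}

The cells are disjoint. By Fact~\ref{pair}, there is therefore a fitting vector with $0\leq w_x\leq n_x(g)$ for all $x\in X$: take the slope of an affine piece of $\Psi$ that attains the maximum at $u$.

The next lemma is the core of the algorithm. It assumes nothing about the entries of $w$ outside $X$.

\begin{lemma}\label{recover}
Let $u$ be a point with support $X\subseteq R$. Suppose that no variable of $R\setminus X$ occurs in a cell of $u$ in $g$, and that the restriction of $w$ to $X$ fits $u$ in $g$.
\begin{enumerate}
\item[(i)] If $R=X$, then $g/\hat u=g/u$.
\item[(ii)] If $1$ does not occur in $g$ and $u$ does not split in $g$, then the closure of every $x\in X$ is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cells, inner nodes and outer nodes refer to $u$. Write the points of $[0,1]^R$ as pairs $(y,y')$, with $y\in[0,1]^X$ and $y'\in[0,1]^{R\setminus X}$, and let $\hat u=(\hat y,\hat y')$. We let $w\cdot y$ and $w\cdot y'$ denote the two parts of the scalar product. By assumption, the nodes in the cells depend only on $y$. By Fact~\ref{outer}, the outer leaves depend only on $y'$.

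We first show that $u^*=(u,\hat y')$ belongs to $M$. For a cell $c$ we have $F^+_c\geq F^-_c$, with equality at $u$. Each formula defining the convex pair is a sum, or a maximum of sums, containing exactly one function of each child. Induction on the outer nodes thus gives
\[
F^+_g(y,y')\geq\Psi(y)+F^+_{g/u}(y'),
\]
with equality when $y=u$. Since $w$ fits $u$, the objective function at $u^*$ is no greater than at $\hat u$. Hence $u^*\in M$.

Next we show that no cell is strong. By Lemma~\ref{signs}, applied at the outer nodes, $F^+_g$ equals $\sum_ch_c(y)$ plus a function of $y'$ on $M$. The points $\hat u$ and $u^*$ are both minimizers and have the same $y'$. Therefore
\[
\sum_ch_c(\hat y)-w\cdot\hat y=\sum_ch_c(u)-w\cdot u=\Psi(u)-w\cdot u\leq\Psi(\hat y)-w\cdot\hat y .
\]
But $\sum_ch_c-\Psi$ is the sum of the values of the cells of sign $+$. So these cells vanish at $\hat u$, as claimed. In particular, in every cell $b\ominus a$ the node $b$ has sign $-$ and the node $a$ has sign $+$.

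It follows that
\begin{equation}\label{inner}
\text{every strong $X$-pure node is inner.}
\end{equation}
Indeed, from such a node we can descend through strong nodes to a strong leaf. This leaf is $1$ or a variable of $X$, so it lies in a cell. If the starting node were outer, the path would contain that cell, which is not strong.

(i) If $R=X$, all nodes are $X$-pure, so no outer node is strong. We show, downwards from the root, that all outer nodes vanish at $\hat u$. Let $z$ be a compound outer node that vanishes at $\hat u$ and is not a cell. If $z=a\oplus b$, both children vanish. If $z=b\ominus a$, then $a$ is outer and has sign $+$, so $b(\hat u)\leq a(\hat u)=0$. This also shows that no such $z$ is a cell of $\hat u$.

On the other hand, let $b\ominus a$ be a cell of $u$. Then $a$ has sign $+$ and is positive at $u=u^*\in M$, so $a(\hat u)>0$ by Lemma~\ref{signs}. Hence $u$ and $\hat u$ have the same cells.

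(ii) Let $C$ be the closure of $x\in X$. The parent of an inner node lies in a cell, so it is $X$-pure. By (\ref{inner}), the set $X$ satisfies the closure condition, and thus $C\subseteq X$. Suppose that $Y=X\setminus C$ is nonempty. We show that $u$ splits.

Call a node in a cell, or a cell itself, \emph{mixed} if it contains a variable of $Y$. The other nodes in the cells are $C$-pure and vanish at $u_Y$. We claim that every inner node $z$ with a mixed parent satisfies
\begin{equation}\label{monotone}
z(u_Y)\geq z(u)\ \text{ if its sign is }+,\qquad z(u_Y)\leq z(u)\ \text{ if its sign is }-.
\end{equation}
We argue upwards from the leaves, using Lemma~\ref{signs} and the equality $z(u)=z(u^*)$.
\begin{itemize}
\item If $z$ has sign $+$ and is not strong, then $z(u)=0$. If $z$ is saturated, then $z(u)=1$. In both cases (\ref{monotone}) holds.
\item If $z$ is not mixed, then it is not strong, by the definition of $C$. So either the previous case applies, or $z$ has sign $-$ and $z(u_Y)=0$ gives the claim.
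\item If $z$ is a mixed leaf, then $z(u_Y)=z(u)$.
\item Otherwise $z$ is mixed and compound, and it is either strong, or of sign $-$ and not saturated. Then the children of a $\oplus$ node have the sign of $z$. For $z=b\ominus a$, the child $b$ has the sign of $z$ and the child $a$ has the opposite sign. The claim follows from the induction hypothesis and monotonicity.
\end{itemize}
For a mixed cell $b\ominus a$, (\ref{monotone}) yields
\[
b(u_Y)\leq b(u)\leq a(u)\leq a(u_Y),\qquad a(u_Y)>0 .
\]
So all cells of $u$ vanish at $u_Y$. The outer leaves vanish at $u_Y$ too, and hence so do all outer nodes. It follows that the cells of $u_Y$ in $g$ are exactly the mixed cells of $u$.

The other cells of $u$ survive in $g/u_Y$. They contain all the remaining occurrences of variables of $C$, and their nodes have the same values at $u_C$ as at $u$. They are therefore the cells of $u_C$ in $g/u_Y$. Thus $g/u_Y/u_C=g/u$, a contradiction.
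\end{proof}

\section{Decidability and Countermodel Building}\label{decision}

We can now describe the decision procedure. It enumerates short codes and tries to expand each of them into a countermodel. Fix a formula $A$ and write $n_x=n_x(t_A)$.

\begin{definition}[code]
A \emph{code} gives each variable $x$ of $A$ a label of one of three kinds:
\begin{enumerate}
\item[(i)] \emph{unused};
\item[(ii)] \emph{initial}, with an integer $0\leq w_x\leq n_x$;
\item[(iii)] \emph{delayed}, with integers $1\leq a_x\leq n_x$ and $0\leq w_x\leq a_x$, and a bit $f_x$.
\end{enumerate}
\end{definition}

The number of labels available for $x$ is
\begin{equation}\label{labels}
1+(n_x+1)+2\sum_{a=1}^{n_x}(a+1)=n_x^2+4n_x+2<(n_x+2)^2 .
\end{equation}
The number $a_x$ is meant to be the counter of $x$ in an optimal run. The bit $f_x$ signals that a whole support has become available. The algorithm \textsc{Decode} receives $A$ and a code, and works as follows; $w$ is always restricted to the set of variables in question.

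\paragraph{Stage 1.} Let $X_0$ be the set of initial variables. Set $g:=g_A/\hat u(g_A,X_0,w)$ and $R:=\emptyset$. No variable has been examined yet.

\paragraph{Stage 2.} If $g=0$, accept. Otherwise, find the first delayed variable $x$ that has not been examined and satisfies $n_x(g)=a_x$. If there is none, reject. Mark $x$ as examined and add it to $R$. If $f_x=0$, repeat Stage~2.

\paragraph{Stage 3.} Compute the closure $C$ of $x$ with respect to $g$, $R$ and $w$. Set $g:=g/\hat u(g,C,w)$ and $R:=R\setminus C$. Return to Stage~2.

\medskip
Each variable is examined at most once, so \textsc{Decode} runs in polynomial time by Lemma~\ref{lp}.

\begin{lemma}\label{decode}
A formula $A$ is unprovable in \BL{} if and only if \textsc{Decode} accepts some code.
\end{lemma}

\begin{proof}
An accepting computation produces points that reduce $g_A$ to $0$. Then $A$ is unprovable by Lemma~\ref{sequence}.

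Conversely, let $A$ be unprovable. By Lemma~\ref{sequence}, there is a point $u_0$, supported on variables of $A$, such that $g_A/u_0$ has a run. Label the support of $u_0$ as initial, with a vector that fits $u_0$ in $g_A$. By Lemma~\ref{recover}(i), Stage~1 computes $g_A/u_0$. Fix an optimal run of this goal. Label the variables in its supports as delayed, let $a_x$ be their counters, and label all other variables as unused.

To define the remaining entries $f_x$ and $w_x$, we follow an ideal execution. It selects variables as in Stage~2, but it reduces $g$ by the actual points of the run. It maintains three conditions:
\begin{enumerate}
\item[(a)] the points not yet used can be ordered into an optimal run of the current goal $g$, with counters $a_x$;
\item[(b)] the support of each of these points contains a variable that has not been examined;
\item[(c)] $R$ is the set of examined variables in these supports, and $n_y(g)=a_y$ for all $y\in R$.
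\end{enumerate}
Suppose that $g\neq0$. By (a) and (b), the first point of the run has an unexamined variable whose counter is its number of occurrences in $g$. So Stage~2 selects some variable $x$ and adds it to $R$. All variables of the points already used have been examined, so $x$ lies in the support $X$ of a point $u$ not yet used.

If $X$ contains another unexamined variable, put $f_x=0$. The three conditions are preserved.

Otherwise put $f_x=1$. Now $X\subseteq R$, so $n_y(g)=a_y$ for all $y\in X$. By Proposition~\ref{optimal}(iii), we can move $u$ to the front of the run without changing the counters. By Proposition~\ref{optimal}(ii), $u$ does not split in $g$. Each $y\in R\setminus X$ has $a_y$ occurrences now, and still has $a_y$ occurrences when its own point is reached. Hence $y$ does not occur in a cell of $u$. Define $w$ on $X$ as a vector that fits $u$ in $g$, with $0\leq w_y\leq n_y(g)=a_y$. Then set $g:=g/u$ and $R:=R\setminus X$. The three conditions are preserved, by Proposition~\ref{optimal}(i).

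The ideal execution ends with $g=0$. It never reads $w$, so it defines a code without circularity. On this code \textsc{Decode} follows the ideal execution. Indeed, whenever Stage~3 is entered, Lemma~\ref{recover}(ii) gives $C=X$, and Lemma~\ref{recover}(i), applied with $X$ in place of $R$, gives $g/\hat u(g,X,w)=g/u$. Hence \textsc{Decode} accepts.
\end{proof}

\begin{theorem}\label{upper}
Provability in \BL{} of a formula with $n$ connectives and $k$ variables is decidable in polynomial space and in time
\[
\min\{\,(2+n/k)^{2k},\ (n+k+1)^k,\ 14^{n/2}\,\}\cdot n^{O(1)},
\]
where the constant in $n^{O(1)}$ does not depend on $k$. For an unprovable formula, the algorithm returns a rational countermodel in $(\omega)[0,1]$. Unprovability has certificates of $O(k\log(2+n/k))$ bits that can be verified in polynomial time.
\end{theorem}

\begin{proof}
Run \textsc{Decode} on all codes, one after another. This is correct by Lemma~\ref{decode}, and Lemma~\ref{sequence} provides the countermodel. Since $\sum_xn_x\leq n+1$, (\ref{labels}) bounds the number of codes by
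\[
\prod_x(n_x+2)^2\leq\Bigl(2+\frac{n+1}{k}\Bigr)^{2k}\leq 3\Bigl(2+\frac nk\Bigr)^{2k}.
\]
This proves the first bound. The index of an accepted code is a certificate of the stated size.

For the second bound, recall that runs have length at most $k$. Label each variable either as unused, or with a step number in $\{0,\dots,k\}$ and an integer $0\leq w_x\leq n_x$. Starting from $g=g_A$, set $g:=g/\hat u(g,X_i,w)$ for $i=0,\dots,k$, where $X_i$ is the set of variables with step number $i$. By Lemmas~\ref{sequence} and~\ref{recover}(i), some labeling leads to $0$ if and only if $A$ is unprovable. The number of labelings is at most
\[
\prod_x(k+2)(n_x+1)\leq(1+2/k)^k(n+k+1)^k\leq8(n+k+1)^k .
\]

For the third bound, observe that a term is monotone on $D$ in every variable that occurs only once. Replace each such variable with $1$ if the term is nondecreasing in it, and with $0$ otherwise. This does not affect the existence of a nonzero value, and the arguments above apply to any term. Now every $n_x$ is at least $2$, so $n_x^2+4n_x+2\leq14^{n_x/2}$. Hence there are at most $14^{(n+1)/2}$ codes.

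Finally, run the variant with the smallest bound.
\end{proof}

\section{Registers and Lower Bounds}\label{lower}

It remains to show that Theorem~\ref{upper} leaves little room for improvement. We reduce Boolean satisfiability to unprovability by storing many bits in a single variable. In this section, the \emph{size} of a term is its number of leaves.

\begin{definition}[register]
A \emph{$b$-bit register} of size $\lambda$ with $r$ auxiliary variables consists of
\begin{enumerate}
\item[(i)] terms $P_1,\dots,P_b$ of size at most $\lambda$, in the variables $x,e,z_1,\dots,z_r$;
\item[(ii)] values in $D$ for $e,z_1,\dots,z_r$, with $e\neq0$;
\item[(iii)] for each $\sigma\in\{0,1\}^b$, a value for $x$ at which $P_i=0$ if $\sigma_i=1$, and $P_i\geq e$ if $\sigma_i=0$.
\end{enumerate}
It is \emph{flat} if all the nonzero values in (ii) and (iii) have level $0$.
\end{definition}

\begin{lemma}\label{reduction}
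Fix $q$. Given the terms of such a register and a $q$-CNF with $N$ variables and $\ell$ clauses, one can build in polynomial time a formula with $O(\ell\lambda)$ connectives and at most $\lceil N/b\rceil+r+1$ variables that is unprovable in \BL{} if and only if the CNF is satisfiable. If the register is flat, the same holds for \Luk.
\end{lemma}

\begin{proof}
Divide the Boolean variables into groups of at most $b$, and take a copy $x_j$ of $x$ for the $j$th group. The variables $e,z_1,\dots,z_r$ are shared. Represent the $i$th variable of the $j$th group by $P=P_i(x_j)$, and its negation by $e\ominus P$. For a clause $K$, let $t_K$ be the minimum of the terms of its literals, written out by (\ref{lattice}). It has size $O(\lambda)$, with a constant depending only on $q$. Our formula is the translation of
\[
t=e\ominus\bigoplus_Kt_K .
\]
Given a satisfying assignment, take the corresponding values of the register. Every true literal has value $0$, so every $t_K$ is $0$ and $t=e\neq0$. If the register is flat, this is also a countermodel in \Luk.

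Conversely, suppose that $t\neq0$ under an arbitrary valuation in $D$; this includes the valuations of \Luk. In each clause, choose a literal that attains the minimum. If two chosen literals were complementary, they would come from distinct clauses, and we would have
\[
\bigoplus_Kt_K\geq P\oplus(e\ominus P)=\max(P,e)\geq e .
\]
This would give $t=0$. So the chosen literals are consistent, and the CNF is satisfiable.
\end{proof}

We give two registers. The first uses only magnitudes. The second stores independent information in the level and in the magnitude of $x$.

\begin{lemma}\label{registers}
The following registers exist, and their terms can be built in time polynomial in their size.
\begin{enumerate}
\item[(i)] For all $b,r\geq1$, a flat $b$-bit register of size $O(r\,2^{b(1+1/r)})$ with $r$ auxiliary variables.
\item[(ii)] For all $h\geq1$, a $(5h-1)$-bit register of size $O(2^{3h})$ with fewer than $2^{3h}$ auxiliary variables.
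\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a general construction. Consider finitely many values of $x$, each with an index $j\in\{0,\dots,m-1\}$, where $m\geq2$ is a power of two. Say that terms $G_1,\dots,G_{m-1}$ are \emph{tests} for the index if $G_i\neq0$ exactly when $i\leq j$. Give $e$ a nonzero value not exceeding any nonzero value of a test. The set of elements that are $0$ or at least $e$ is closed under $\oplus$ and under $s\mapsto e\ominus s$. On this set, the two operations act as disjunction and negation of the property of being nonzero. With $G_0=e$ and $G_m=0$, the term
\[
I_i=e\ominus((e\ominus G_i)\oplus G_{i+1})
\]
is thus nonzero exactly when $j=i$. For each binary digit of the index, the $\oplus$-sum of the $I_i$ over all $i$ having $0$ in that digit is a register term. Its size is linear in the total size of the tests.

(i) Let $m=2^b$ and $B=\lceil m^{1/r}\rceil$. Work in level $0$, identified with $(0,1]$. Give $z_i$ the value $B^{i-1-r}$, and give $x$ the value $jB^{-r}$ for the index $j$. Writing $i<m$ in base $B$, we obtain a term $\theta_i$ of size at most $rB$ with value $iB^{-r}$. The terms $G_i=x\ominus\theta_{i-1}$ are tests, of total size $O(mrB)$.

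(ii) Let $L=2^{3h}$ and $m=2^{2h-1}$. For indices $0\leq j<L$ and $0\leq j'<m$, the value of $x$ will be $(L-1-j,\mu_{j'})$, with $\mu_{j'}\in(1/2,1)$ chosen below. For $1\leq i<L$, give $z_i$ the value $(L-i,1)$. Then $x\ominus z_i\neq0$ exactly when $i\leq j$. These are tests for $j$, of total size $O(L)$.

To test $j'$, define terms $E_{\alpha,\beta}(s,t)$ for coprime positive integers $\alpha,\beta$ by $E_{1,1}(s,t)=s\ominus t$ and
\[
E_{\alpha,\beta}(s,t)=
\begin{cases}
E_{\alpha-\beta,\,\beta}(s,\,t\ominus s)&\text{if }\alpha>\beta,\\
E_{\alpha,\,\beta-\alpha}(s\ominus t,\,t)&\text{if }\alpha<\beta.
\end{cases}
\]
By induction, $E_{\alpha,\beta}$ has $\alpha$ occurrences of $s$ and $\beta$ occurrences of $t$. Moreover, for $s,t\in[0,1]$ it is positive exactly when $\alpha s>\beta t$. Indeed, if the inner subtraction is not truncated, the inequality given by the induction hypothesis is a rearrangement of $\alpha s>\beta t$. If it is truncated, both inequalities are true in the first case and false in the second.

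Now substitute $t=(x\oplus x)\ominus x$ and $s=x\ominus t$. If $x$ has magnitude $\mu\in(1/2,1)$, then $t$ and $s$ have the level of $x$, and magnitudes $1-\mu$ and $2\mu-1$. So, whatever the level of $x$ is,
\[
E_{\alpha,\beta}(s,t)\neq0\quad\text{if and only if}\quad\frac{2\mu-1}{1-\mu}>\frac\beta\alpha .
\]
The ratio $(2\mu-1)/(1-\mu)$ increases continuously from $0$ to $\infty$. The number of coprime pairs with $\alpha,\beta\leq2^h$ is at least $2^{2h}(1-\sum_pp^{-2})\geq m$, where $p$ ranges over the primes. Take $m-1$ of the fractions $\beta/\alpha$ in increasing order, and choose $\mu_0<\dots<\mu_{m-1}$ whose ratios lie in the $m$ open intervals that they determine. The corresponding terms $E_{\alpha,\beta}(s,t)$ are tests for $j'$, of total size $O(m2^h)=O(2^{3h})$.

Use the same value of $e$ for both families of tests. The $3h$ digits of $j$ and the $2h-1$ digits of $j'$ form the register.
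\end{proof}

We first show that the order of the exponent in Theorem~\ref{upper} is optimal throughout the range of $k$.

\begin{theorem}\label{eth}
Assume ETH. Let $\kappa$ be a nondecreasing, unbounded, polynomial time computable function with $1\leq\kappa(n)\leq n$ and $\kappa(2n)\leq2\kappa(n)$, and let
\[
H(n)=\kappa(n)\log_2\bigl(2+n/\kappa(n)\bigr).
\]
No algorithm decides provability in \BL, or in \Luk, in time $2^{o(H(n))}n^{O(1)}$ on the formulas with at most $n$ connectives and at most $\kappa(n)$ variables.
\end{theorem}

\begin{proof}
The assumptions give $H(2n)\leq4H(n)$. They also give $\log n=o(H(n))$, since $H(n)\geq\frac12\kappa(n)\log_2n$ if $\kappa(n)\leq\sqrt n$, and $H(n)\geq\sqrt n$ otherwise.

Take a $3$-CNF with a large number $\ell$ of clauses and at most $3\ell$ variables. Let $c$ be a large constant, and let $n$ be the least power of two with $H(n)\geq c\ell$. Then $H(n)\leq4c\ell$. Put $\kappa=\kappa(n)$, $d=n/\kappa$ and $b=\lceil\frac13\log_2(2+d)\rceil$, so that $\ell\leq3\kappa b/c$ and $8^b\leq24d$.

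Apply Lemma~\ref{reduction} to the register of Lemma~\ref{registers}(i) with $r=1$. The resulting formula has at most $9\kappa/c+3$ variables. Its number of connectives is
\[
O(\ell4^b)=O(\kappa8^b/c)=O(n/c),
\]
with absolute constants. For $c$ and $\ell$ large enough, it has at most $\kappa$ variables and at most $n$ connectives. An algorithm as in the statement would then decide the CNF in time $2^{o(\ell)}$.
\end{proof}

Under SETH we can also bound the leading constants.

\begin{theorem}\label{seth}
Assume SETH, and let $0<\varepsilon<1$.
\begin{enumerate}
\item[(i)] For all sufficiently large fixed $k$, provability of formulas with at most $k$ variables is not decidable in time $O(n^{(1-\varepsilon)k})$, either in \BL{} or in \Luk.
\item[(ii)] Provability in \BL{} is not decidable in time $(2+n/k)^{(5/3-\varepsilon)k}n^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we show that such an algorithm would decide $q$-CNFs with $N$ variables and at most $\Delta N$ clauses in time $2^{(1-\varepsilon/2)N}N^{O(1)}$, for all fixed $q$ and $\Delta$. This contradicts SETH.

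(i) Let $r=\lceil4/\varepsilon\rceil$. Take $k$ so large that $k'=k-r-1$ is positive and $k/k'\leq1+\varepsilon/4$. Use the register of Lemma~\ref{registers}(i) with $b=\lceil N/k'\rceil$. Lemma~\ref{reduction} gives a formula with at most $k$ variables and at most $n=O(N2^{(1+1/r)N/k'})$ connectives. For large $k$, the time needed to build it is also $O(n^{(1-\varepsilon)k})$. Finally,
\[
n^{(1-\varepsilon)k}\leq2^{(1-\varepsilon)(1+\varepsilon/4)^2N}N^{O(1)}\leq2^{(1-\varepsilon/2)N}N^{O(1)}.
\]

(ii) Use the register of Lemma~\ref{registers}(ii), with a constant $h$. The formula has at most $k=\lceil N/(5h-1)\rceil+2^{3h}$ variables and at most $n=cN2^{3h}$ connectives, where $c\geq1$ depends only on $q$ and $\Delta$. The function $(2+n/k)^k$ is increasing in both $n$ and $k$, so we may estimate the running time using these upper bounds. Since $2+n/k\leq7ch2^{3h}$, the binary logarithm of the running time is at most
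\[
\Bigl(\frac53-\varepsilon\Bigr)\frac{3h+\log_2(7ch)}{5h-1}\,N+O(\log N).
\]
As $h$ grows, the coefficient of $N$ tends to $1-3\varepsilon/5$. It is therefore less than $1-\varepsilon/2$ for a suitable constant $h$.
\end{proof}

For a logic $\mathbf L$, let $\gamma(\mathbf L)$ be the infimum of the numbers $c$ such that provability in $\mathbf L$ is decidable in time $(2+n/k)^{ck}n^{O(1)}$.

\begin{corollary}
Under SETH, $\gamma(\Luk)=1$ and $5/3\leq\gamma(\BL)\leq2$.
\end{corollary}

\begin{proof}
The upper bounds are Proposition~\ref{luk} and Theorem~\ref{upper}. If $\gamma(\Luk)$ were less than $1$, then for some $c<1$ every fixed $k$ would admit time $n^{ck+O(1)}$, contrary to Theorem~\ref{seth}(i). The lower bound for \BL{} is Theorem~\ref{seth}(ii).
\end{proof}

Thus, under SETH, \BL{} is strictly harder than \Luk{} on this scale, although both are \textbf{coNP}-complete. The exact value of $\gamma(\BL)$ remains open.

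\end{document}
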